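\documentclass[12pt, reqno]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Eb}{{\bf E}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\id}{{\rm id}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Noise stability of non-elementary random walks]
{Every non-elementary random walk on a hyperbolic group is noise stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all non-elementary random walks on hyperbolic groups are noise stable at linear scale, with no assumption on moments, symmetry or the abelianization. If the entropy is finite, a noised pair has strictly smaller asymptotic entropy than an independent pair, which answers a question of B\'enard and Tanaka on the dimension of harmonic measures. Both results extend to acylindrically hyperbolic groups.
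\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on a countable group $\Gamma$. The $\mu$-{\bf random walk} is the sequence $w_n:=\gamma_1\cdots\gamma_n$, with $w_0:=\id$, built from independent increments $\gamma_t$ of law $\mu$. Given $\rho\in[0,1]$, declare each time $t$, independently of everything else, {\bf resampled} with probability $\rho$ and {\bf retained} otherwise. Let $\gamma'_t$ be a new sample of $\mu$ in the first case and $\gamma'_t:=\gamma_t$ in the second, and put $w'_n:=\gamma'_1\cdots\gamma'_n$. Then $(w_n,w'_n)$ is the random walk on $\Gamma\times\Gamma$ driven by
\[
\pi^\rho:=\rho\,\mu\otimes\mu+(1-\rho)\mu_{\rm diag},
\]
where $\mu_{\rm diag}$ is the copy of $\mu$ on the diagonal. Denote by $\mu_n$ and $\pi^\rho_n$ the laws of $w_n$ and $(w_n,w'_n)$. The walk is {\bf noise sensitive} if the total variation distance $\|\pi^\rho_n-\mu_n\otimes\mu_n\|_\TV$ tends to $0$ for all $\rho>0$. It is {\bf noise stable} if this distance tends to its maximal value $1$ for all $\rho<1$.

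The subject originates with Benjamini and Brieussel \cite{BB}, who found that homomorphisms onto $\mathbb Z$ and non-constant bounded harmonic functions both obstruct noise sensitivity. Affine Weyl groups and virtually abelian groups are studied in \cite{Tweyl, BrT}. On a word hyperbolic group, call $\mu$ {\bf non-elementary} if the semigroup generated by its support contains two loxodromic elements without a common fixed point. For such $\mu$ with finite first moment, Tanaka \cite[Theorem 1.3]{T} proved that the distance tends to $1$ when $\rho$ is small enough. B\'enard and Tanaka \cite{BT} reached all $\rho<1$ when $\mu$ has a finite exponential moment and some homomorphism $\Gamma\to\mathbb R$ maps $\mu$ to a centered measure other than $\delta_0$. They left open whether the full range of $\rho$ holds for all non-elementary measures with finite first moment. We prove that it does, and that the first moment is not needed either.

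\begin{theorem}\label{Thm:intro}
Let $\mu$ be any non-elementary probability measure on a word hyperbolic group $\Gamma$. Then for every $\rho\in[0,1)$,
\[
\|\pi^\rho_n-\mu_n\otimes\mu_n\|_\TV\to1\quad\text{as $n\to\infty$}.
\]
\end{theorem}

This covers, for instance, simple random walks on infinite hyperbolic groups with property (T). The word ``non-elementary'' cannot be dropped, since the simple random walk on $\mathbb Z$ is not noise stable.

The stronger conclusions of \cite{BT} hold in the same generality. Fix a word metric $d$, and let $\lambda_\mu\in(0,\infty]$ be the escape rate, which is infinite when the first moment is. The pair $(w_n,w'_n)$ converges almost surely to a point of $(\partial\Gamma)^2$, whose law $\nu_{\pi^\rho}$ is the {\bf harmonic measure}. Give $\Gamma^2$ the maximum metric. Following \cite{BT}, for probability measures $\nu^{(1)},\nu^{(2)}$ on $\Gamma^2$ and $s\ge0$, put
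\[
\cU^s(\nu^{(1)},\nu^{(2)}):=\inf\Pb(Z'_1\ne Z'_2),
\]
the infimum being over random variables such that $Z_i$ has law $\nu^{(i)}$ and $d(Z_i,Z'_i)\le s$ for $i=1,2$. Thus $\cU^0$ is the total variation distance.

\begin{theorem}\label{Thm:harmonic}
Let $\mu$ be any non-elementary probability measure on a word hyperbolic group, and let $\rho,\rho'\in[0,1]$ be distinct. Then $\nu_{\pi^\rho}$ and $\nu_{\pi^{\rho'}}$ are mutually singular, and for every $\alpha\in[0,\lambda_\mu)$,
\[
\cU^{\alpha n}(\pi^\rho_n,\pi^{\rho'}_n)\to1\quad\text{as $n\to\infty$}.
\]
\end{theorem}

The range of $\alpha$ is sharp, and even the endpoint $\lambda_\mu$ cannot be added (Remark \ref{Rem:critical}).

B\'enard and Tanaka also asked whether $\dim\nu_{\pi^\rho}<\dim\nu_{\mu\otimes\mu}$ for all $\rho<1$ when the first moment is finite. In that case, the Hausdorff dimension for the maximum of the quasi-metrics on the two factors is $h(\pi^\rho)/\lambda_\mu$ by \cite[Theorem 3.1]{T}. Here $h(\pi):=\lim H(\pi_n)/n$ is the asymptotic entropy and $H$ the Shannon entropy. We obtain the strict inequality between entropies as soon as they are finite.

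\begin{theorem}\label{Thm:entropy}
Let $\mu$ be a non-elementary probability measure on a word hyperbolic group with $H(\mu)<\infty$. Then for every $\rho\in[0,1)$,
\[
h(\pi^\rho)<2h(\mu).
\]
In particular, $\dim\nu_{\pi^\rho}<\dim\nu_{\mu\otimes\mu}$ if $\mu$ has finite first moment.
\end{theorem}

The proofs are written for groups acting on a hyperbolic space with a WPD element, so they apply to mapping class groups and to all other acylindrically hyperbolic groups. The general statement is Theorem \ref{Thm:general}.

\subsection{On the proof}

The parameter $\rho$ is recovered in \cite{BT} from the covariance of the windings of two geodesic rays. We replace winding by statistics of binary words. The standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS} allow us to attach a finite word to each group element, and an infinite word to almost every boundary point. At a positive density of times, which we call cuts, the walk writes into this word a fair bit which is never erased and can be flipped without changing any other letter. Cuts are a variant of the pivotal times of Gou\"ezel \cite{G}, which build on \cite{BMSS}.

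There are then two cases. If the length of the word of an increment has all moments, we count the letters $1$. The dyadic argument of Mathieu and Sisto \cite{MS} gives a joint central limit theorem for the two counts. Unlike in \cite{BT}, the covariance is not explicit, but the Efron--Stein decomposition shows that it is strictly monotone in $\rho$. (Sums over blocks are used to align strings in a similar way in trace reconstruction \cite{HPPZ}.) If some moment is infinite, we look instead for a long factor common to the two words. At suitable scales such a factor essentially comes from one long retained increment, and its probability reveals $\rho$. Singularity implies linear separation by the argument of \cite{BT}.

For Theorem \ref{Thm:entropy}, we repeat these tests on linearly many blocks of time. To find the blocks inside the word of $w_n$, we use a clock which ticks at each letter of conditional probability at most $1/2$. Coarse differentiation, in the spirit of \cite{EFW}, shows that this clock can be calibrated with little extra information. Locating a trajectory by means of side information of small entropy is also the strategy of \cite{CFFT}.

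We do not know whether $\rho\mapsto h(\pi^\rho)$ is monotone, nor whether every non-Liouville random walk on a countable group is noise stable.

\section{Singularity of harmonic measures and statistics of words}

\subsection{Preliminaries and coding by binary words}\label{Sec:coding}

We work from now on under the following hypothesis.

\begin{itemize}
\item[(H)] The countable group $\Gamma$ acts by isometries on a separable geodesic Gromov hyperbolic space $(X,d)$ with basepoint $o$. The measure $\mu$ is non-elementary for this action, and the semigroup generated by its support contains a loxodromic WPD element $f$.
\end{itemize}
Here WPD means that for each $R$ there is $j$ such that only finitely many elements move both $o$ and $f^jo$ by at most $R$. This is automatic for the action of a hyperbolic group on its Cayley graph. Under (H), the points $w_no$ converge almost surely to some $\xi\in\partial X$, and
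\begin{equation}\label{Eq:drift}
\Pb\big(d(o,w_no)\le\alpha n\big)\to0\quad\text{for every $\alpha<\lambda_\mu$},
\end{equation}
where $\lambda_\mu\in(0,\infty]$ is the escape rate in $X$; see \cite{MT} and \cite[Theorems 1.2 and 1.3]{G}. The letters $c,C$ denote positive constants which may change from line to line, and $O_\Pb(1)$ denotes a tight family of random variables.

Let $\Gamma_f$ be the maximal virtually cyclic subgroup containing $f$. Let $\bY$ be the set of translates of the quasi-line $O:=\Gamma_fo$. We call its members {\bf vertices}. Nearest point projections between vertices satisfy the projection axioms \cite[Theorem H]{BBF}. Hence \cite[Theorem 4.1]{BBFS} provides $\theta>0$ and $\Gamma$-invariant numbers $d_Y(Z,Z')$, for $Z,Z'\ne Y$, which differ by a bounded amount from the diameter of the projection of $Z\cup Z'$ to $Y$ and have the following properties. Each $d_Y$ is symmetric, obeys the triangle inequality, and satisfies $d_Y(Z,Z)\le\theta$. For given $Z,Z'$, only finitely many $Y$ have $d_Y(Z,Z')>\theta$. Finally,
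\begin{equation}\label{Eq:Behrstock}
d_Y(Z,Z')>\theta\quad\Longrightarrow\quad d_{Z'}(Z,\cdot)=d_{Z'}(Y,\cdot).
\end{equation}
By quasi-convexity, there is $K_0$ such that if $d_Y(Z,Z')>K_0$, then any geodesic from $Z$ to $Z'$ comes within $K_0$ of the projection of $Z$ to $Y$. Fix $K>K_0+2\theta$ and put
\[
\bY(Z,Z'):=\{Y\ne Z,Z' : d_Y(Z,Z')>K\}.
\]
The {\bf standard path} $[Z,Z']:=\{Z\}\cup\bY(Z,Z')\cup\{Z'\}$ carries an equivariant total order from $Z$ to $Z'$, which is reversed when the ends are exchanged. We use three facts from \cite[Proposition 2.3, Lemma 2.4, Corollary 2.5, Lemma 3.6]{BBFS}.
\begin{itemize}
\item[(S1)] If $Y<Y'$ in $[Z,Z']$, then $[Y,Y']$ is the segment of $[Z,Z']$ between them, and $d_U(Y,Y')=d_U(Z,Z')$ for all $U\in\bY(Y,Y')$.
\item[(S2)] If $Y_i\in\bY(Y_{i-1},Y_{i+1})$ for $0<i<k$, then $[Y_0,Y_k]$ passes through $Y_0,\dots,Y_k$ in this order.
\item[(S3)] For any $Z''$, the set $\bY(Z,Z')$ consists of an initial segment of $\bY(Z,Z'')$, then at most two vertices, then a terminal segment of $\bY(Z'',Z')$.
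\end{itemize}

Choose $\omega\notin\Gamma_f$ in the semigroup generated by the support of $\mu$. For fixed $Z,Z'\neq O$, the ratio $d_O(Z,f^jZ')/|j|$ tends to the translation length of $f$ as $|j|\to\infty$. Replacing $f$ by a power, we may therefore assume that
\begin{equation}\label{Eq:twist}
d_O(Z,f^jZ')>2K\quad\text{for $j\ne0$ and $Z,Z'\in\{\omega O,\omega^{-1}O\}$},
\end{equation}
and that the numbers $D_j:=d_O(\omega^{-1}O,f^j\omega O)$ satisfy $D_1,D_2<D_3$.

Define a binary word $W(Z,Z')$ by running through the vertices $Y\in\bY(Z,Z')$ in order, writing $1$ if $d_Y(Z,Z')\ge D_3$ and $0$ otherwise. By (S1), the letter at a vertex is determined by this vertex and its two neighbors on the path. A {\bf factor} of a word is a string of consecutive letters, and $|u|$ is the length of $u$. Put
\[
W(g):=W(O,gO),\qquad\|g\|:=|W(g)|+4.
\]
By (S3), the word $W(Z,Z')$ consists of a prefix of $W(Z,Z'')$, at most four letters, and a suffix of $W(Z'',Z')$. So $\|\cdot\|$ is symmetric and subadditive. Moreover, $W(g)$ without its last $\|b\|$ letters is a prefix of $W(gb)$, and $W(gb)$ without its first $\|a\|$ letters is a suffix of $W(agb)$. This gives one more property.
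\begin{itemize}
\item[(S4)] The word $W(g)$ without its first $\|a\|$ and last $\|b\|$ letters is a factor of $W(agb)$. At most $2\|a\|+2\|b\|$ letters of $W(agb)$ lie outside it.
\end{itemize}

\subsection{Cuts and technical lemmas}

The time interval $I=[i,j]$ carries the increments $\gamma_{i+1},\dots,\gamma_j$ and the word $W_I=W_{i,j}:=W(w_i^{-1}w_j)$. In this section we describe how these words fit together.

Let $Q:=2^{36}$. For a {\bf label} $(\beta^-,\sigma,\beta^+)$, with $\beta^\pm\in\{1,\dots,Q\}$ and $\sigma\in\{0,1\}$, consider the product
\[
s=f^{\beta^-}\,\omega\,f^{Q+1-\beta^-}\,\omega\,f^{2-\sigma}\,\omega\,f^{2+\sigma}\,\omega\,f^{Q+1-\beta^+}\,\omega\,f^{\beta^+}.
\]
Spell $f$ and $\omega$ once and for all as products of elements of the support of $\mu$. We get $2Q^2$ sequences of increments, all of the same length $M$ and the same positive probability. They are distinct, because two non-commuting words generate a free monoid. An interval $[kM,(k+1)M]$ carrying one of these sequences is a {\bf site}, and $\sigma$ is its {\bf bit}. Given the locations of the sites and the increments outside them, the labels are independent and uniform.

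Consider a site at whose start the walk is at $p$. Put $V_0:=pO$ and $V_k:=ps_kO$ for $1\le k\le5$, where $s_k$ is the part of $s$ up to and including the $k$-th $\omega$. Then $V_5=psO$. For $1\le k\le4$ we have $d_{V_k}(V_{k-1},V_{k+1})=D_j>K$, where $j$ is the exponent following the $k$-th $\omega$. The site {\bf separates} $Z$ from $Z'$ if
\begin{equation}\label{Eq:separate}
V_1\in\bY(Z,V_2)\quad\text{and}\quad V_4\in\bY(V_3,Z').
\end{equation}
By (S1) and (S2), this means that $\bY(Z,Z')$ contains $V_1<V_2<V_3<V_4$. The letters of $W(Z,Z')$ at $V_2$ and $V_3$ are then $0$ and $\sigma$.

Given $p^{-1}Z$, the first condition in \eqref{Eq:separate} depends only on $\beta^-$, and it fails for at most one value of $\beta^-$. Indeed, it always holds if $Z=V_0$. Otherwise \eqref{Eq:twist} and the triangle inequality give $d_{V_0}(Z,V_1)>K$ for all values but at most one, and (S2) applies. Symmetrically, given $(ps)^{-1}Z'$, the second condition depends only on $\beta^+$ and fails for at most one value.

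The {\bf checkpoints} of $I=[i,j]$, where $j\le\infty$, are its finite endpoints and the sites it contains, in chronological order. A site has entry vertex $V_1$ and exit vertex $V_4$. For an endpoint $t$, both are $w_tO$. A site lying strictly between two checkpoints $a<b$ is {\bf inside} the pair $(a,b)$. It separates the pair if it separates the exit vertex of $a$ from the entry vertex of $b$. A {\bf cut} of $I$ is a site of $I$ which separates every pair of checkpoints it is inside. A pair is {\bf irreducible} if there are sites inside it and none of them separates it.

The path $[w_iO,w_jO]$ visits the vertices $V_1,\dots,V_4$ of all the cuts of $I$, in chronological order by (S1). If $j=\infty$ and there are infinitely many cuts, the paths from $w_iO$ to their exit vertices are nested. Their union is the {\bf ray} of $I$, and it carries an infinite word $W_I=W_{i,\infty}$. In both cases, the position in $W_I$ of the vertex $V_3$ of a cut is its {\bf mark}.

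\begin{lemma}\label{Lem:switch}
A site of $I$ is a cut if and only if it is inside no irreducible pair of checkpoints of $I$. Flipping the bit of a cut preserves the set of cuts and their marks, and changes only the letter of $W_I$ at the mark of that cut.
\end{lemma}

\begin{proof}
A site inside an irreducible pair is not a cut. Conversely, suppose that $l$ is not a cut, and let $(a,b)$ be a minimal pair around $l$ which $l$ does not separate. Suppose that some site $k$ separates $(a,b)$, say with $k>l$. By minimality $l$ separates $(a,k)$. By (S1) it then separates $(a,b)$, a contradiction. So $(a,b)$ is irreducible.

Whether a site separates a pair does not depend on its own bit, so a cut remains a cut when flipped. For a pair which does not have this cut inside, irreducibility does not depend on the bit either, by equivariance. So the set of cuts is unchanged. The flip fixes the path up to $V_2$ and translates the path from $V_3$ on. The letter at $V_2$ stays $0$, and $W(V_2,V_3)=W(\omega)$ for both values of the bit.
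\end{proof}

Flips preserve probabilities. Hence \emph{the bits of the cuts of $I$ are independent and uniform, conditionally on everything else}. Call a site of a finite interval $J$ a {\bf stable cut} of $J$ if it is a cut of every interval containing $J$.

\begin{lemma}\label{Lem:cuts}
An interval $J$ of length $m$ has at least $cm$ stable cuts with probability at least $1-Ce^{-cm}$. The same bound holds conditionally on the value of any one increment.
\end{lemma}

\begin{proof}
Condition on the locations of the sites and the increments outside them. If a pair with $k$ sites inside is irreducible, then at least $k/2$ of them violate the same condition in \eqref{Eq:separate}. Reveal the labels forwards for the first condition and backwards for the second. This shows that the pair is irreducible with probability at most $2\cdot2^kQ^{-k/2}\le\eta^k$, where $\eta:=2^{-16}$. The irreducibility of a pair of sites $(a,b)$ depends only on $\beta^+_a$, $\beta^-_b$ and the labels inside. Number the sites consecutively and view pairs as open real intervals. Then disjoint pairs give independent events.

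Take $q$ consecutive sites, and suppose that at least half of them are inside irreducible pairs of sites. Any finite union of open intervals is the union of two subfamilies, each consisting of disjoint intervals. So there is a disjoint family of irreducible pairs, each containing one of our $q$ sites, with at least $q/4$ sites inside in total. At most $qk$ pairs with $k$ sites inside contain one of our sites. Summing over the families bounds the probability by
\begin{equation}\label{Eq:Peierls}
\eta^{q/8}\prod_{k\ge1}(1+\eta^{k/2})^{qk}\le4^{-q}e^{q/100}\le2^{-q}.
\end{equation}

Now remove the conditioning. The number of sites in an interval is binomial. So, with probability at least $1-Ce^{-cm}$, the middle third of $J$ contains at least $cm$ sites which are inside no irreducible pair of sites. Suppose one of them is not a cut of some $I\supset J$. Then it is inside an irreducible pair involving an endpoint of $I$. The time interval $[s,t]$ between the two members of this pair meets $J$ and has length at least $m/3$. For given $s,t$ there are at most four possible pairs, since each member is either a site or an endpoint. The probability that one of them is irreducible is at most
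\[
4\,\Eb\big[\eta^{\#\{\text{sites in }[s,t]\}}\big]\le Ce^{-c(t-s)}.
\]
Summing over $[s,t]$ proves the first assertion. For the second, condition on the whole interval $[kM,(k+1)M]$ carrying the given increment. This freezes at most one site, which costs a constant factor in the estimates above.
\end{proof}

In particular $\|w_n\|\ge cn$ with high probability. By the Borel--Cantelli lemma, the words $W_{i,\infty}$ are almost surely defined, and each initial segment of the ray of $[0,\infty)$ is an initial segment of $[O,w_nO]$ for all large $n$.

\begin{lemma}\label{Lem:glue}
{\upshape(i)} There is a tight family of random variables $(\Delta_j)_{j\geq0}$ such that almost surely, for all integers $i\le j$ and all $j\le k\le\infty$, one can write
\[
W_{i,j}=uv_1,\quad W_{j,k}=v_2u',\quad W_{i,k}=uv_3u',\qquad|v_1|+|v_2|+|v_3|\le\Delta_j.
\]
If $\|\gamma_1\|$ has all moments, this family is bounded in $L^4$.

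{\upshape(ii)} Let $1\le t\le k\le\infty$ and condition on $\gamma_t=g$. There is a random variable $\Delta$, tight uniformly in $t,k,g$, with the following property. The word $W(g)$ with $\Delta$ letters removed at each end, if non-empty, occurs in $W_{0,k}$ after $\|w_{t-1}\|+O(\Delta)$ letters. If $k<\infty$, it is followed there by $\|w_t^{-1}w_k\|+O(\Delta)$ letters.
\end{lemma}

\begin{proof}
(i) Let $R$ be the least $m$ such that $[j,j+m]$ has a stable cut and, if $m\le j$, so does $[j-m,j]$. It has an exponential tail, uniformly in $j$. If $i\le j-R$, let $U$ be the vertex $V_3$ of a stable cut of $[j-R,j]$; otherwise let $U:=w_iO$. Define $U'$ in the same way from $[j,j+R]$ and $k$. The paths of $[i,j]$ and $[i,k]$ agree up to $U$. Those of $[j,k]$ and $[i,k]$ agree from $U'$ on; for $k=\infty$ this holds because they have infinitely many cuts in common. By subadditivity we may take $\Delta_j:=C\sum_{|t-j|\le R}\|\gamma_t\|$. Tightness is clear, and the $L^4$ bound follows from the Minkowski and Cauchy--Schwarz inequalities.

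(ii) Let $U$ be the vertex $V_3$ of the last cut of $[0,k]$ contained in $[0,t-1]$, and $U'$ that of the first one contained in $[t,k]$. Use the corresponding end of the path if there is no such cut. By the conditional form of Lemma \ref{Lem:cuts}, we have $U=w_{t-1}a^{-1}O$ and $U'=w_tbO$ with $\|a\|$ and $\|b\|$ tight. Apply (S4) to $W(U,U')=W(agb)$, with $\Delta:=\|a\|+\|b\|$.
\end{proof}

\begin{lemma}\label{Lem:measurable}
The word $W_{0,\infty}$ is almost surely equal to a Borel function of the limit point $\xi$.
\end{lemma}

\begin{proof}
Let $w$ and $\tilde w$ be two trajectories which are conditionally independent given their common limit $\xi$. It suffices to show that their rays coincide almost surely. Let $Y\ne O$ be on the ray of $w$. For large $n$, the vertices $w_nO$ and $\tilde w_nO$ differ from $Y$, and $d_Y(O,w_nO)$ is a constant greater than $K$. So the projections of $w_nO$ to $Y$ stay in a bounded set. The geodesics from $w_no$ to $\tilde w_no$ eventually avoid every bounded set. Hence, for large $n$, we have $d_Y(w_nO,\tilde w_nO)\le K_0$, and so $d_Y(O,\tilde w_nO)>\theta$.

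Let $U\in\bY(O,Y)$. Applying \eqref{Eq:Behrstock} twice gives first $d_Y(U,\tilde w_nO)>\theta$, and then $d_U(O,\tilde w_nO)=d_U(O,Y)>K$. So $[O,U]$ is an initial segment of $[O,\tilde w_nO]$ for all large $n$, and therefore of the ray of $\tilde w$.
\end{proof}

\subsection{Two tests and the case of light tails}

We write $\Pb_\rho$ for the probability governing the pair of walks and $\e:=1-\rho$. A prime refers to the second walk. Two pairs of infinite words are {\bf equivalent} if, in each coordinate, the two words agree after deleting finite prefixes, possibly of different lengths. The first test will give singularity.

\begin{proposition}\label{Prop:infinite}
Let $0\le\rho<\rho'\le1$. There are Borel sets $E_k^-,E_k,E_k^+$ of pairs of infinite words such that:
\begin{itemize}
\item[(i)] if ${\bf u}$ and ${\bf v}$ are equivalent, then for all large $k$, ${\bf u}\in E^-_k$ implies ${\bf v}\in E_k$, and ${\bf v}\in E_k$ implies ${\bf u}\in E_k^+$;
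\item[(ii)] with ${\bf W}:=(W_{0,\infty},W'_{0,\infty})$,
\[
\liminf_{k\to\infty}\Pb_\rho({\bf W}\in E_k^-)>\limsup_{k\to\infty}\Pb_{\rho'}({\bf W}\in E_k^+).
\]
\end{itemize}
\end{proposition}

The second test will give the entropy gap. Let $L$ divide $N$. An $L$-{\bf window} of $[0,N]$ is a word obtained from $W_{0,N}$ by deleting a prefix of length at most $\|w_{N/L}\|$ and a suffix of length at most $\|w_{N-N/L}^{-1}w_N\|$. A pair of windows consists of one window for each walk.

\begin{proposition}\label{Prop:window}
Let $\rho<1$. There are $0<p_0<p_1$ and an integer $L\ge4$ such that every positive multiple of $L$ has arbitrarily large multiples $N$ with the following property. For some set $T$ of pairs of finite words,
\begin{align*}
\Pb_\rho(\text{every pair of $L$-windows of $[0,N]$ is in $T$})&\ge p_1,\\
\Pb_1(\text{some pair of $L$-windows of $[0,N]$ is in $T$})&\le p_0.
\end{align*}
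\end{proposition}

We will use the Efron--Stein decomposition \cite[Chapter 8]{OD}. If $\Phi$ is a square integrable function of finitely many increments and $\Phi_j$ is its component of degree $j$, then
\begin{equation}\label{Eq:ES}
\Cov_\rho(\Phi,\Phi')=\sum_{j\ge1}\e^j\,\Eb[\Phi_j^2].
\end{equation}

\begin{proof}[Proof of Propositions \ref{Prop:infinite} and \ref{Prop:window} when $\|\gamma_1\|$ has all moments]
Let $\f$ be a real function of finite words which is additive under concatenation. Put $\f_{i,j}:=\f(W_{i,j})$ and $\bar\f_{i,j}:=\f_{i,j}-\Eb\f_{i,j}$. By Lemma \ref{Lem:glue}, the defects $\f_{i,k}-\f_{i,j}-\f_{j,k}$ are bounded in $L^4$. In particular $\Eb\f_{0,n}$ is within $O(1)$ of a linear function of $n$. Moreover, for $0=t_0<\dots<t_k=n$,
\begin{equation}\label{Eq:blocks}
\Big\|\bar\f_{0,n}-\sum_{l=1}^k\bar\f_{t_{l-1},t_l}\Big\|_{L^4}\le C\sqrt k.
\end{equation}
To see this, repeatedly merge adjacent intervals in pairs. The $s$-th round creates $O(2^{-s}k)$ centered defects. They are independent, so their sum has norm $O(2^{-s/2}\sqrt k)$.

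Taking for $\f$ the length, we get $|W_{0,n}|/n\to\lambda$ in probability for some $\lambda$, which is positive by Lemma \ref{Lem:cuts}. From now on, let $\f(u)$ be the number of letters $1$ in $u$ minus $a|u|$, with $a$ chosen so that $\Eb\f_{0,n}=O(1)$. By \eqref{Eq:blocks}, we have $\|\f_{0,j}-\f_{0,i}\|_{L^4}\le C\sqrt{j-i}$. Dyadic chaining gives the same bound for $\max_{i\le t\le j}|\f_{0,t}-\f_{0,i}|$.

Let $i<j\le k\le\infty$, and let $u$ be a prefix of $W_{0,k}$ with $|W_{0,i}|\le|u|\le\|w_j\|$. For some $t\in(i,j]$, the lengths of $u$ and $W_{0,t}$ differ by at most $\|\gamma_t\|$, so $|\f(u)-\f_{0,t}|\le C(\Delta_t+\|\gamma_t\|)$. The maximum of these errors over $t$ has $L^4$ norm $O((j-i)^{1/4})$. Taking the maximum over all such $u$, we get
\begin{equation}\label{Eq:prefix}
\big\|\max_u|\f(u)-\f_{0,i}|\big\|_{L^4}\le C\sqrt{j-i}.
\end{equation}
The mirror estimate for suffixes of a finite word $W_{0,k}$ is proved in the same way.

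Put $c_n(\e):=\Cov_\rho(\f_{0,n},\f'_{0,n})/n$. Apply \eqref{Eq:blocks} to intervals of a fixed length $b$ and one remainder. This gives $\limsup_n|c_n(\e)-c_b(\e)|\le C/\sqrt b$, with $C$ independent of $\e$. Hence the polynomials $c_n$ converge uniformly on $[0,1]$ to a continuous function $c_\infty$. The same approximation and the classical central limit theorem show that $(\f_{0,n},\f'_{0,n})/\sqrt n$ converges in law to a centered Gaussian vector with variances $c_\infty(1)$ and covariance $c_\infty(\e)$.

Conditionally on everything but the bits of the cuts, $\f_{0,n}$ is a constant plus the sum of these bits. Therefore $c_\infty(1)>0$ by Lemma \ref{Lem:cuts}. By \eqref{Eq:ES}, the correlation $\psi:=c_\infty/c_\infty(1)$ is a limit of generating functions of probability measures on the positive integers. Thus $\psi(0)=0$, the ratio $\psi(\e)/\e$ is non-decreasing, and $\psi(\e^2)\ge\psi(\e)^2$. By continuity $\psi$ is positive near $1$, hence on all of $(0,1]$. It is therefore strictly increasing. So is the probability
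\[
q(\e):=\frac14+\frac1{2\pi}\arcsin\psi(\e)
\]
that both coordinates of the Gaussian vector are positive.

For Proposition \ref{Prop:infinite}, let $E_k$ be the set of pairs whose prefixes of length $\lfloor\lambda k\rfloor$ both satisfy $\f>0$. Define $E_k^\pm$ likewise, with $\f>\mp k^{1/4}$. Property (i) holds because passing to an equivalent pair changes these values by a bounded amount. Apply \eqref{Eq:prefix} between the times $(1-\zeta)k$ and $(1+\zeta)k$, and let $\zeta\to0$. It shows that the value of $\f$ on the prefix of $W_{0,\infty}$ is $\f_{0,k}+o(\sqrt k)$ in probability. So $\Pb_\rho({\bf W}\in E_k^\pm)\to q(1-\rho)$ for every $\rho$, which gives (ii).

For Proposition \ref{Prop:window}, let $T:=\{(u,u'):\f(u)>0,\ \f(u')>0\}$ and choose $q(0)<p_0<p_1<q(\e)$. By \eqref{Eq:prefix} and its mirror, the maximum of $|\f(u)-\f_{0,N}|$ over $L$-windows $u$ has $L^4$ norm at most $C\sqrt{N/L}$. So for $L$ large enough, both inequalities hold for all large multiples $N$ of $L$.
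\end{proof}

\subsection{Common factors and the case of heavy tails}

Assume now that some moment of $\|\gamma_1\|$ is infinite, and put $G(t):=\Pb(\|\gamma_1\|>t)$. Then $t^pG(t)$ is unbounded for some $p>0$. By nearly maximizing it on $[0,k]$, we find $\ell=\ell_k\to\infty$ such that
\begin{equation}\label{Eq:peak}
\ell^pG(\ell)\ge1,\qquad G(\ell/y)\le2y^pG(\ell)\quad\text{for all $y\ge1$}.
\end{equation}
Fix a small $\delta>0$, let $n=n_k$ be any integers with $nG(\ell)\to\delta$, and put $m:=\lceil(\log n)^3\rceil$. Then $n\to\infty$ and $m=o(\ell)$. All limits in this section are taken as $k\to\infty$, and the constants $C$ do not depend on $\delta$.

An increment $g$ is {\bf long} if $\|g\|>\ell/4$. By \eqref{Eq:peak}, this has probability at most $C\delta/n$. We will show that a common factor of length $\ell/2$ requires a long increment in each walk. We begin with a periodicity argument of a kind that is standard in pattern matching.

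\begin{lemma}\label{Lem:period}
Let $u$ be a finite word, and let $\mathcal V$ be a set of words of equal length which agree outside $q$ fixed positions. In any given word, at most $q+2$ of the words $uv$, $v\in\mathcal V$, occur with starting point in a given interval of length $|u|/2$.
\end{lemma}

\begin{proof}
We may assume that at least two occurrences of $u$ start in the interval. Then the least period $e$ of $u$ is at most $|u|/2$. Any two of these occurrences overlap in at least $e$ letters, so they all lie in one maximal $e$-periodic factor $F$ of the given word.

At most one of the words $uv$ is $e$-periodic. For each of the others, consider the first position where it departs from the periodic continuation of $u$. This is either one of the $q$ variable positions, or the first other position where the words of $\mathcal V$ depart from that continuation. So there are at most $q+1$ possibilities. In an occurrence, this position must come right after the end of $F$. This determines the starting point, and hence $v$.
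\end{proof}

\begin{lemma}\label{Lem:common}
Let $\rho>0$, and let $I$ be $[0,n]$ or $[0,\infty)$. With $\Pb_\rho$-probability tending to $1$, the following holds. Let $v$ be any word with $|v|\ge\ell/2$ which occurs within the first $4n\ell$ letters of $W'_I$, and which occurs in $W_I$ after $z$ letters. If $I=[0,\infty)$, assume that some cut of $I$ contained in $[0,n]$ has mark greater than $z$. Then there is a time $t\le n+2m$ in $I$ such that
\[
\|\gamma_t\|\ge|v|-3\ell/m\quad\text{and}\quad\min_{\max(0,t-2m)\le s<t}\|w_s\|\le z+C.
\]
The same holds with the two walks exchanged.
\end{lemma}

\begin{proof}
Call a cut of $I$ for the first walk {\bf fresh} if it lies in $[0,2n]$ and all its times are resampled. Flipping its bit in the first walk alone preserves $\Pb_\rho$. So the bits of the fresh cuts are independent and uniform given everything else, including the second walk. Put $q:=\lceil(\log n)^2\rceil$ and $J_j:=[jm,(j+1)m]$. We claim that the following events have probability tending to $1$.
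\begin{itemize}
\item[(a)] Every $J_j\subset I\cap[0,2n]$ contains at least $2q$ fresh cuts.
\item[(b)] Any two times $t\le2n$ with $\|\gamma_t\|>\ell/m^2$ are more than $2m$ apart.
\item[(c)] No factor of $W_I$ of length at least $\ell/2$ containing the marks of $2q$ fresh cuts occurs within the first $4n\ell$ letters of $W'_I$.
\end{itemize}
For (a), use Lemma \ref{Lem:cuts} and the fact that the set of resampled times is independent of the first walk. By \eqref{Eq:peak}, the probability that (b) fails is at most $Cnm\,G(\ell/m^2)^2\le Cm^{4p+1}/n$.

If a factor violates (c), one of its halves contains $q$ fresh marks. Suppose it is the second half; the other case is symmetric. Then the factor contains a word $uu'$, where $|u|=\lfloor\ell/4\rfloor$ and $u'$ runs from the first to the last of $q$ consecutive fresh marks. There are at most $2n$ such groups of marks. Fix one and condition on everything but its $q$ bits. By Lemma \ref{Lem:switch}, the words $u$ and $W'_I$ are then fixed, while $u'$ is uniform among $2^q$ words which agree outside the marks. Cover the first $4n\ell$ positions of $W'_I$ by $Cn$ intervals of length $|u|/2$ and apply Lemma \ref{Lem:period}. We find that (c) fails with probability at most $Cn^2(q+2)2^{-q}$, which tends to $0$.

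Assume (a), (b) and (c). Let $J_j\subset I$ be the first interval all of whose cuts have mark greater than $z$. If $I=[0,\infty)$, it exists and $jm<n+m$. By (a) and (c), the occurrence of $v$ ends before the last mark of $J_j$. It begins after a mark of $J_{j-1}$, unless $j=0$. If $I=[0,n]$ and there is no such $J_j$, the occurrence begins after a mark of the last interval $J_{j'}$ contained in $I$. In all cases, subadditivity provides times $s<s'\le n+2m$ in $I$ such that
\[
s'-s\le2m,\qquad\|w_s\|\le z+C,\qquad|v|\le C+\sum_{s<t\le s'}\|\gamma_t\|.
\]
By (b), all terms of this sum except the largest are at most $\ell/m^2$. The largest term gives the required time $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:window} for heavy tails]
Put $L:=\lceil1/\delta\rceil$ and $N:=n$, which may be taken divisible by any prescribed multiple of $L$. Let $T$ be the set of pairs of words having a common factor of length $\lceil\ell/2\rceil$ within their first $2n\ell$ letters.

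Consider first $\Pb_1$. Outside an event of probability $C\delta/L\le C\delta^2$, neither walk has a long increment up to time $n/L$. Every window then starts within the first $n\ell$ letters. By Lemma \ref{Lem:common}, up to probability $o(1)$, a pair of windows can then be in $T$ only if both walks have a long increment up to time $n$. By independence, this has probability at most $C\delta^2$. So we may take $p_0=C\delta^2$.

Consider next $\Pb_\rho$. For $n/3<t\le2n/3$, let $A_t$ be the event that $t$ is retained, $\|\gamma_t\|>\ell$, and neither walk has another long increment up to time $n$. These events are disjoint, and their total probability is at least $\e\delta/3-C\delta^2-o(1)$.

Condition on $t$ being retained and on $\gamma_t=g$, where $\|g\|>\ell$. Let $v$ be the factor of $W(g)$ of length $\lceil\ell/2\rceil$ which follows the first $\lfloor\ell/5\rfloor$ letters. By Lemma \ref{Lem:glue}(ii), with probability $1-o(1)$ it occurs in $W_{0,n}$ after $\|w_{t-1}\|+\ell/5+O_\Pb(1)$ letters, and it is followed by at least $\|w_t^{-1}w_n\|+\ell/5$ letters. Lemma \ref{Lem:glue}(i) gives
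\[
\|w_{n/L}\|\le\|w_{t-1}\|+O_\Pb(1),\qquad\|w_{n-n/L}^{-1}w_n\|\le\|w_t^{-1}w_n\|+O_\Pb(1),
\]
and these norms do not involve $\gamma_t$. So with conditional probability $1-o(1)$, uniformly in $t$ and $g$, this occurrence lies in every window. The same is true for the second walk. On $A_t$, both occurrences lie within the first $2n\ell$ letters. Summing over $t$, we may take $p_1=\e\delta/3-C\delta^2$, which exceeds $p_0$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:infinite} for heavy tails]
Put $\e':=1-\rho'<\e$. Let $L$ be a large integer, let $\delta:=L^{-2}$, and take $n$ divisible by $L$. Choose $r=r_k$ with
\[
\Pb(\|w_{n/L}\|\le r)\ge3/4,\qquad\Pb(\|w_{n/L}\|\ge r)\ge1/4.
\]
Then $r\to\infty$. Also $r\le n\ell$, because a long increment occurs up to time $n$ with probability at most $C\delta<1/4$. For $x\in(2,3)$ and $y\in(1/2,1)$, let $E(x,y)$ be the set of pairs of infinite words having a common factor of length $\lceil y\ell\rceil$ which is preceded in each word by at most $xr$ letters.

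By Helly's theorem, we may pass to a subsequence along which the monotone functions
\[
S_\rho(x):=\lim_{k\to\infty}\frac1n\sum_{t=0}^{n-1}\Pb_\rho\big(\|w_t\|\le xr,\ \|w'_t\|\le xr\big),\qquad g(y):=\lim_{k\to\infty}\frac{G(y\ell)}{G(\ell)},
\]
and $S_{\rho'}$ are all defined. We have $1\le g\le2^{p+1}$, and
\begin{equation}\label{Eq:S}
S_\rho\ge S_{\rho'}\ge1/(2L).
\end{equation}
The first inequality follows from \eqref{Eq:ES}, and the second from the bound $\|w_t\|\le\|w_{n/L}\|+\Delta_t$ for $t\le n/L$. Fix a continuity point $x$ of both $S_\rho$ and $S_{\rho'}$, and a continuity point $y$ of $g$. For small $\zeta>0$, put
\[
E_k:=E(x,y),\qquad E_k^\pm:=E(x\pm\zeta,y\mp\zeta).
\]
Property (i) holds because $r,\ell\to\infty$.

For $1\le t\le n$, let $A_t$ now be the event that $t$ is retained, $\|\gamma_t\|>(y+2\zeta)\ell$, and $\|w_{t-1}\|,\|w'_{t-1}\|\le(x-2\zeta)r$. Lemma \ref{Lem:glue}(ii), applied to each walk, gives $\Pb_\rho(A_t\cap\{{\bf W}\notin E_k^-\})=o(1/n)$ uniformly in $t$. Since $\sum_{s<t}\Pb_\rho(A_s\cap A_t)\le C\delta^2$, the Bonferroni inequality yields
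\begin{equation}\label{Eq:lower}
\liminf\Pb_\rho({\bf W}\in E_k^-)\ge\e\delta\,g(y+2\zeta)\,S_\rho(x-2\zeta)-C\delta^2.
\end{equation}

We turn to $\Pb_{\rho'}$, recalling that $\rho'>0$. By Lemmas \ref{Lem:cuts} and \ref{Lem:glue}(i), the mark of the last cut of $[0,\infty)$ contained in $[0,n]$ equals, up to $O_\Pb(1)$, a sum of $L$ independent copies of $\|w_{n/L}\|$. At least four of these are at least $r$, except with probability $Ce^{-cL}\le C\delta^2$. So outside an event of probability $C\delta^2+o(1)$, Lemma \ref{Lem:common} applies in both walks to any common factor witnessing ${\bf W}\in E_k^+$. It gives times $t,t'\le n+2m$ with $\|\gamma_t\|,\|\gamma'_{t'}\|>(y-2\zeta)\ell$.

Long increments occur at two distinct times up to $2n$ with probability at most $C\delta^2$. They occur in both walks at one resampled time up to $2n$ with probability $O(1/n)$. Outside these events, $t=t'$ is retained, and each walk has norm at most $(x+\zeta)r+C$ at some time in $[t-2m,t)$. This last event is independent of step $t$. For $t\ge2m$, its probability is at most
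\[
\Pb_{\rho'}\big(\|w_{t-2m}\|,\|w'_{t-2m}\|\le(x+2\zeta)r\big)+o(1),
\]
because $\|w_s\|\ge\|w_j\|-\Delta_j$ for all $s\ge j$. Summing over $t$ and using $m=o(n)$, we obtain
\begin{equation}\label{Eq:upper}
\limsup\Pb_{\rho'}({\bf W}\in E_k^+)\le\e'\delta\,g(y-2\zeta)\,S_{\rho'}(x+2\zeta)+C\delta^2.
\end{equation}
As $\zeta\to0$, the right side of \eqref{Eq:lower} minus that of \eqref{Eq:upper} tends to a limit which, by \eqref{Eq:S}, is at least $\frac12(\e-\e')L^{-3}-CL^{-4}$. This is positive for large $L$, which proves (ii).
\end{proof}

\subsection{Singularity and separation at linear scale}

We now pass from the first test to the harmonic measures.

\begin{proof}[Proof of Theorem \ref{Thm:harmonic}]
Let $\rho<\rho'$, and let $a>a'$ be the two sides of Proposition \ref{Prop:infinite}(ii). Let $\chi$ be a weak limit point of the indicators of $E_k$ in $L^2$ of the sum of the laws of $\bf W$ under $\Pb_\rho$ and $\Pb_{\rho'}$. Let $A$ be an event depending on the first $j$ steps, with $j$ a multiple of $M$. The pair $(W_{j,\infty},W'_{j,\infty})$ is independent of $A$ and has the same law as $\bf W$. It is equivalent to $\bf W$ by Lemma \ref{Lem:glue}(i). Proposition \ref{Prop:infinite}(i) therefore gives
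\[
\Eb_\rho[\chi({\bf W})1_A]\ge a\,\Pb_\rho(A),\qquad\Eb_{\rho'}[\chi({\bf W})1_A]\le a'\,\Pb_{\rho'}(A).
\]
Since $j$ and $A$ are arbitrary, $\chi({\bf W})\ge a$ almost surely under $\Pb_\rho$, and $\chi({\bf W})\le a'$ almost surely under $\Pb_{\rho'}$. By Lemma \ref{Lem:measurable}, the pair $\bf W$ is a Borel function of $(\xi,\xi')$, and this function does not depend on the noise parameter. Hence $\nu_{\pi^\rho}$ and $\nu_{\pi^{\rho'}}$ are mutually singular.

We conclude as in \cite{BT}. Let $\alpha<\lambda_\mu$, and let $z_n$ be random points with $d(w_no,z_n)\le\alpha n$. The Gromov product of $w_no$ and $z_n$ at $o$ is at least $d(o,w_no)-\alpha n$, which tends to infinity in probability by \eqref{Eq:drift}. So $z_n\to\xi$ in probability in the metrizable space $X\cup\partial X$. Consequently, any perturbations of $\pi_n^\rho$ and $\pi_n^{\rho'}$ at scale $\alpha n$ converge weakly to $\nu_{\pi^\rho}$ and $\nu_{\pi^{\rho'}}$. Total variation is lower semicontinuous under weak convergence, so the distance between these perturbations tends to $1$. Applying this to nearly optimal perturbations gives $\cU^{\alpha n}(\pi_n^\rho,\pi_n^{\rho'})\to1$.
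\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:intro}]
Take $\rho'=1$ and $\alpha=0$ in Theorem \ref{Thm:harmonic}.
\end{proof}

\begin{remark}\label{Rem:critical}
Suppose that $\Gamma$ is hyperbolic and that $(d(\id,w_n)-\lambda_\mu n)/\sqrt n$ has a non-degenerate centered Gaussian limit. The arXiv version of \cite{BT} suggests that $\cU^{\lambda_\mu n}(\pi_n^\rho,\pi_n^{\rho'})$ should then tend to $1/2$. The limit is in fact $0$.

To see this, fix $\zeta>0$ and put $k:=\lfloor n^{2/3}\rfloor$. Couple the first $k$ steps of a $\pi^\rho$-walk $(w,w')$ and a $\pi^{\rho'}$-walk $(v,v')$ so that $w_k=v_k$. The Gaussian law is symmetric and has a bounded density. So the remaining steps can be coupled in such a way that
\[
d(w'_k,w'_n)+d(v'_k,v'_n)\le2\lambda_\mu(n-k)-\zeta\sqrt n
\]
with probability $1-O(\zeta)-o(1)$. On this event $d(w'_n,v'_n)\le2\lambda_\mu n-\zeta\sqrt n+\sqrt k\,O_\Pb(1)$. Also $d(w_n,v_n)\le2\lambda_\mu(n-k)+\sqrt n\,O_\Pb(1)$. Hence, with probability $1-O(\zeta)-o(1)$, both pairs lie within $\lambda_\mu n$ of a common pair of midpoints. Now let $\zeta\to0$.
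\end{remark}

\section{Entropy and dimension of harmonic measures}

We keep hypothesis (H) and assume that $H(\mu)<\infty$. Fix $\rho<1$, and let $p_0,p_1,L$ be given by Proposition \ref{Prop:window}. Call a multiple $N$ of $3L$ {\bf admissible} if a set $T$ as in that proposition exists. The intervals $[iN,(i+1)N]$ are the {\bf blocks} of length $N$. Their windows are defined by shifting the increments.

\subsection{Locating the blocks in the final word}

The next lemma recovers windows of most blocks from $w_n$ and a small amount of side information.

\begin{lemma}\label{Lem:sync}
For every $\kappa>0$ there is $N_*$ such that the following holds for infinitely many $n$. There are an admissible divisor $N\le N_*$ of $n$ and a discrete random variable $\Sigma=\Sigma(\gamma_1,\dots,\gamma_n)$ such that:
\begin{itemize}
\item[(i)] $H(\Sigma)\le\kappa n/N$;
\item[(ii)] the pair $(w_n,\Sigma)$ determines a set of blocks of length $N$ in $[0,n]$, called good, and an $L$-window of each good block;
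\item[(iii)] the expected proportion of blocks which are not good is at most $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The clock.} For a finite word $u$, let $P(u)$ be the probability that $u$ is a prefix of $W_{0,n}$. Let $u_z$ be the prefix of $W_{0,n}$ of length $z$. Call the position $z$ a {\bf tick} if $P(u_z)\le P(u_{z-1})/2$. The ticks are determined by $w_n$, and their number is at most $-\log_2\mu_n(w_n)$. Let $\tau(t)$ be the number of ticks up to and including the mark of the last cut of $[0,n]$ contained in $[0,t]$, with $\tau(t):=0$ if there is no such cut. Then $\tau$ is non-decreasing, and
\begin{equation}\label{Eq:clock}
\Eb\,\tau(n)\le\Lambda n,\qquad\Lambda:=H(\mu)/\log2.
\end{equation}

Condition on everything but the bits of the cuts, and reveal these bits in order. Since $P(u0)+P(u1)\le P(u)$, each mark is a tick with conditional probability at least $1/2$. Lemma \ref{Lem:cuts} and Azuma's inequality thus give $\zeta>0$, independent of $n$, such that for every $[t,t+b]\subset[0,n]$, with probability at least $1-Ce^{-cb}$,
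\begin{equation}\label{Eq:cell}
[t,t+b]\text{ has a stable cut}\quad\text{and}\quad\tau(t+b)-\tau(t)\ge6\zeta b.
\end{equation}

\emph{Choice of the scale.} We choose, in this order, a small $\kappa'>0$, a large multiple $D$ of $3L$, a large integer $J$, and large admissible integers $N_j=3Lb_j$ for $1\le j\le J$, such that $Db_j$ divides $b_{j+1}$. Proposition \ref{Prop:window} allows this. Put $N_*:=N_J$, and let $n$ be any multiple of $Db_J$.

For $b$ dividing $n$, let $e(b)$ be the expected value of the average of
\[
\sqrt{1+\big(\tau(ib+b)-\tau(ib)\big)/b}
\]
over $0\le i<n/b$. By concavity and \eqref{Eq:clock},
\[
1\le e(b_1)\le e(Db_1)\le e(b_2)\le\dots\le e(Db_J)\le\sqrt{1+\Lambda}.
\]
So some $b=b_j$ satisfies $e(Db)-e(b)\le\sqrt{1+\Lambda}/J$. Put $N:=N_j$.

Divide $[0,n]$ into {\bf cells} of length $b$ and into {\bf stretches} of length $Db$. Each stretch is a union of blocks. Call a stretch {\bf regular} if, at all multiples of $b$ in it, $\tau$ is within $\zeta b$ of its affine interpolation between the two ends of the stretch. By \eqref{Eq:clock}, the expected proportion of stretches on which the mean slope of $\tau$ exceeds $\Lambda/\kappa'$ is at most $\kappa'$. On any other irregular stretch, the vector of slopes on the $D$ cells lies in a compact set which contains no constant vector and depends only on $D,\Lambda,\kappa',\zeta$. On this set, the gap in Jensen's inequality for $\sqrt{1+x}$ is at least some $g>0$. Hence the expected proportion of irregular stretches is at most
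\[
\kappa'+\sqrt{1+\Lambda}/(Jg)\le2\kappa',
\]
provided $J$ is large enough.

Declare a block {\bf good} if it lies in a regular stretch and its first three and last three cells satisfy \eqref{Eq:cell}. If $b_1$ is large, then $\zeta b\ge1$ and the expected proportion of other blocks is at most $3\kappa'$. This gives (iii).

\emph{The side information.} Let $\Sigma$ consist of the set of good blocks and the integers $\lfloor\tau(iDb)/(\zeta b)\rfloor$ for $0\le i\le n/(Db)$. A non-negative integer variable of mean $a$ has entropy at most $1+\log(1+a)$. Apply this to the successive differences of these integers. By concavity and \eqref{Eq:clock},
\[
H(\Sigma)\le\frac nN\Big(H_2(3\kappa')+\frac{3L}D\big(1+\log(1+\Lambda D/\zeta)\big)\Big),
\]
where $H_2(x):=-x\log x-(1-x)\log(1-x)$. This gives (i) for small $\kappa'$ and large $D$.

\emph{The windows.} By interpolation, $\Sigma$ determines numbers $\hat\tau(t)$ with $|\hat\tau(t)-\tau(t)|\le2\zeta b$ at all multiples $t$ of $b$ in regular stretches. Let $[t,t+N]$ be a good block. The integer $\lceil\hat\tau(t+b)+3\zeta b\rceil$ lies in $(\tau(t+b),\tau(t+2b)]$. So the tick with this number comes after the marks of the first cell of the block, and before those of the third cell. In the same way, $\hat\tau(t+N-2b)$ gives a tick after the marks of the third cell from the end, and before those of the last cell. The factor $v$ of $W_{0,n}$ between these two ticks is determined by $(w_n,\Sigma)$.

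The paths of $[0,n]$ and $[t,t+N]$ agree between the stable cuts of the first and last cells, so $v$ is a factor of $W_{t,t+N}$. A stable cut of the third cell is also a cut of $[t,t+3b]=[t,t+N/L]$. Hence at most $\|w_t^{-1}w_{t+N/L}\|$ letters of $W_{t,t+N}$ precede $v$. The same argument applies at the other end. Thus $v$ is an $L$-window, which proves (ii).
\end{proof}

\subsection{The entropy gap}

We now apply the second test to every good block. Write ${\rm I}(\cdot\,;\cdot)$ for mutual information under $\Pb_\rho$.

\begin{proof}[Proof of Theorem \ref{Thm:entropy}]
Take $n,N,\Sigma$ from Lemma \ref{Lem:sync}, and let $\Sigma'$ be the same function of the second walk. Put $Z:=(w_n,\Sigma)$ and $Z':=(w'_n,\Sigma')$. Let $S$ count the blocks which are good for both walks and whose two recovered windows form a pair in $T$. This is a function of $(Z,Z')$. By Proposition \ref{Prop:window} and Lemma \ref{Lem:sync}(iii),
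\[
\Eb_\rho S\ge(p_1-2\kappa)\,n/N.
\]
On the other hand, $S$ is at most the number of blocks having some pair of windows in $T$. Distinct blocks are independent. So, with $\vartheta:=\log(p_1/p_0)$,
\[
\log\Eb_1e^{\vartheta S}\le\frac nN\log\big(1+p_0(e^\vartheta-1)\big)\le(p_1-p_0)\,n/N.
\]
The law of $(Z,Z')$ under $\Pb_1$ is the product of its marginals under $\Pb_\rho$. The variational inequality for relative entropy therefore gives ${\rm I}(Z;Z')\ge\vartheta\,\Eb_\rho S-\log\Eb_1e^{\vartheta S}$. Hence
\begin{align*}
2H(\mu_n)-H(\pi^\rho_n)={\rm I}(w_n;w'_n)&\ge{\rm I}(Z;Z')-H(\Sigma)-H(\Sigma')\\
&\ge\frac nN\big(\vartheta p_1-p_1+p_0-2\kappa(\vartheta+1)\big).
\end{align*}
Since $p_1>p_0$, we have $\vartheta p_1-p_1+p_0>0$, so the last bracket is positive for small $\kappa$. The estimate holds for infinitely many $n$, with $N\le N_*$. Dividing by $n$ gives $h(\pi^\rho)<2h(\mu)$.

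On a hyperbolic group, a finite first moment implies finite entropy. The statement on dimensions then follows from $\dim\nu_{\pi^\rho}=h(\pi^\rho)/\lambda_\mu$ and $h(\pi^1)=2h(\mu)$.
\end{proof}

Apart from this dimension formula and Remark \ref{Rem:critical}, only hypothesis (H) has been used. We have thus proved the following.

\begin{theorem}\label{Thm:general}
Let a countable group $\Gamma$ act by isometries on a separable geodesic Gromov hyperbolic space $X$, not necessarily proper, with basepoint $o$. Let $\mu$ be a non-elementary probability measure such that the semigroup generated by its support contains a loxodromic WPD element.

Then the harmonic measures $\nu_{\pi^\rho}$, $\rho\in[0,1]$, on $(\partial X)^2$ are pairwise singular. For $\rho\ne\rho'$ and $0\le\alpha<\lambda_\mu$, with perturbations taken in $X^2$,
\[
\cU^{\alpha n}\big(\pi_n^\rho*\delta_{(o,o)},\ \pi_n^{\rho'}*\delta_{(o,o)}\big)\to1\quad\text{as $n\to\infty$}.
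\]
In particular, the $\mu$-random walk is noise stable. If $H(\mu)<\infty$, then $h(\pi^\rho)<2h(\mu)$ for all $\rho<1$.
\end{theorem}

The hypotheses hold whenever the support of $\mu$ generates a countable acylindrically hyperbolic group as a semigroup, since all loxodromic elements of an acylindrical action are WPD.

\end{document}
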